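# A Short Proof of the Two-Switch Theorem for Minimum-Information Kalman-Bucy Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of scheduling the gain of a Gaussian channel so as to balance the error of a Kalman-Bucy filter against the mutual information it receives. Tanaka, Zinage, Ugrinovskii and Skoglund showed that, for a scalar source and a finite horizon, the optimal gain is piecewise constant with at most two discontinuities. Their proof examines three phase portraits and eleven subcases. We give a short, self-contained proof of the full theorem. Up to positive weights, the switching function is a double integrator driven by the control minus a constant, and the theorem follows from two monotonicity arguments. No differential equation needs to be solved. We also show that the necessary optimality condition is sufficient and that the optimal control is unique.

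**Index Terms:** Kalman filters, mutual information, optimal control, bang-bang control, singular arcs.

## I. Introduction

This paper concerns the estimation of a scalar Gauss-Markov process over a Gaussian channel whose gain can be varied in time. Raising the gain reduces the mean-square error (MSE) of the Kalman-Bucy filter, but increases the mutual information between the source and its estimate. Minimizing a weighted sum of the two is an optimal control problem for a Riccati equation. It is the continuous-time analogue of the sensor design problem that arises in Gaussian sequential rate-distortion theory [3].

Zinage et al. [2] studied the finite-horizon problem with a unit bound on the gain, and Tanaka et al. [1] treated a general bound. The main theorem of [1], Theorem 4 in the arXiv version to which we refer throughout, describes the optimal control for a scalar source. Both papers obtain existence from Filippov's theorem and a necessary condition from Pontryagin's principle. They then integrate the canonical equations in closed form, locate stationary points and separatrices, and follow the trajectories through eleven subcases. We are not aware of another proof.

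Our starting point is a calculation in [1], [2]: on the switching curve, the derivative of the switching function does not depend on the control. We keep the terms that vanish on that curve and add a companion equation for the state. The resulting linear system is triangular and holds along the whole trajectory, which makes the phase portraits unnecessary.

The tools we use are classical. Counting switches by integrating factors and Rolle's theorem goes back to Feldbaum's theorem on linear time-optimal control (see [5]), and Sussmann [6] bounded the number of switches for nonlinear systems. Section III specializes the usual weak compactness argument [7] and Rozonoer's increment formula [8]. The supplementary uniqueness proof is a verification argument in the manner of Krotov [9]. It removes a total derivative from the cost, as in the theory of most rapid approach paths [10], [11]. It also uses both the error variance and its reciprocal, as Knochenhauer et al. [12] do for a different information cost.

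### A. Contribution of this paper

1. We prove [1, Theorem 4] in full (Theorem 1), without the stability assumption on the source. The analysis in [1, Sections IV-A and IV-B] is replaced, for this purpose, by the two equations (10) and their sign consequences.
2. The proof cites neither Filippov's theorem nor Pontryagin's principle. Beyond basic facts on differential equations, it needs only the Arzelà-Ascoli theorem and weak compactness in $L^2$.
3. We show that exactly one control satisfies the necessary condition (Theorem 2). This goes beyond the statement in [1] and is not used in the proof of Theorem 1.

### B. Notation

Bold letters denote random processes. We often omit the time subscript, and integrals without limits are over $[t_0,t_1]$ with respect to time. Differential equations hold almost everywhere (a.e.), and controls that agree a.e. are identified.

## II. Problem formulation

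### A. System description

Let $\mathbf w$ and $\mathbf v$ be independent standard Wiener processes. The source and the channel are

$$
d\mathbf x_t=a\,\mathbf x_t\,dt+d\mathbf w_t,\qquad d\mathbf y_t=C_t\,\mathbf x_t\,dt+d\mathbf v_t,\qquad t\in[t_0,t_1].
$$

The initial state is centered Gaussian with variance $x_0>0$ and is independent of the noises. With $u_t=C_t^2$, the error variance $x_t$ of the Kalman-Bucy filter obeys

$$
\dot x=2ax-ux^2+1,\qquad x_{t_0}=x_0. \tag{1}
$$

### B. Performance criteria

The accumulated MSE is $\int x$, and the mutual information is $\frac12\int ux$ (see [4] and [1, Theorem 1]). These formulas only explain the choice of cost. The theorem to be proved concerns the deterministic problem below.

### C. Problem setup

Fix $\alpha>0$ and $\gamma>0$, and let $\mathcal U$ be the set of measurable functions $u:[t_0,t_1]\to[0,\gamma]$. The problem is

$$
\min_{u\in\mathcal U}\ J(u)=\int(1+\alpha u)x\qquad\text{subject to (1)}. \tag{2}
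$$

As long as $x$ is positive and finite, (1) gives

$$
\dot x\le 2|a|x+1,\qquad \frac{d}{dt}\frac1x\le\frac{2|a|}{x}+\gamma .
$$

Gronwall's inequality therefore bounds both $x$ and $1/x$ independently of $u$. Hence every state exists on all of $[t_0,t_1]$ and is positive, and the states have a common bound and a common Lipschitz constant.

## III. Optimality condition

### A. Existence of optimal control

Let $u^n$ be a minimizing sequence with states $x^n$. The set $\mathcal U$ is bounded, closed and convex in $L^2$, and the Arzelà-Ascoli theorem applies to the states. Along a subsequence, therefore, $u^n\to u\in\mathcal U$ weakly and $x^n\to x$ uniformly. The cost and the integral form of (1) are affine in the control, so both pass to the limit. Thus $x$ is the state of $u$, and $u$ is optimal.

### B. Minimum principle

For $u\in\mathcal U$ with state $x$, define the costate $p$ by the linear equation

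$$
\dot p=2xpu-2ap-1-\alpha u,\qquad p_{t_1}=0, \tag{3}
$$

and define the *switching function* $\phi=xp-\alpha$. We call $u$ *extremal* if, a.e.,

$$
u_t=0\ \text{ when }\phi_t<0,\qquad u_t=\gamma\ \text{ when }\phi_t>0. \tag{4}
$$

Equations (1) and (3) are the canonical equations of [1], and (4) is the minimum condition stated there.

**Proposition 1.** *Every optimal control is extremal.*

*Proof.* Let $u$ be optimal. Let $\tilde u\in\mathcal U$ have state $\tilde x$, and put $\delta=\tilde x-x$. By (1),

$$
\dot\delta=\big(2a-u(x+\tilde x)\big)\delta-(\tilde u-u)\tilde x^2,\qquad \delta_{t_0}=0. \tag{5}
$$

Together with (3), this gives

$$
\frac{d}{dt}(p\delta)=-(1+\alpha u)\delta-pu\delta^2-(\tilde u-u)p\tilde x^2 .
$$

Since $p\delta$ vanishes at both ends of the interval,

$$
J(\tilde u)-J(u)=\int\big[(1+\alpha u)\delta+\alpha(\tilde u-u)\tilde x\big]
=\int\big[(\tilde u-u)\tilde x(\alpha-p\tilde x)-pu\delta^2\big].
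$$

Let $\hat u=\gamma$ where $\phi>0$ and $\hat u=0$ elsewhere, and take $\tilde u=u+\epsilon(\hat u-u)$ with $0<\epsilon\le1$. By (5), $\delta=O(\epsilon)$ uniformly in time, so

$$
0\le J(\tilde u)-J(u)=-\epsilon\int(\hat u-u)\,x\phi+O(\epsilon^2).
$$

The integrand $(\hat u-u)x\phi$ is nonnegative, so it must vanish a.e. This is (4). ∎

## IV. Optimal solution

Let

$$
\bar u=\frac{2a}{\sqrt\alpha}+\frac1\alpha \tag{6}
$$

be the constant input, admissible or not, for which $\sqrt\alpha$ is an equilibrium of (1). The following theorem contains [1, Theorem 4], which assumes $a<0$. The three cases are named as in [1].

**Theorem 1.** *Let $a\in\mathbb R$, let $x_0,\alpha,\gamma>0$, and let $t_0<t_1$. Problem (2) has an optimal control. Every optimal control satisfies (1), (3) and (4) and is piecewise constant. Its successive values are as follows, where some pieces may be absent.*

| Case | Condition | Successive values |
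|---|---|---|
| A | $\bar u<0$ | $(\gamma,0)$ |
| B | $0\le\bar u\le\gamma$ | $(0,\bar u,0)$ or $(\gamma,\bar u,0)$ |
| C | $\bar u>\gamma$ | $(0,\gamma,0)$ |

*In particular, the control has at most two discontinuities, and it takes only the values $0$ and $\gamma$ unless $0\le\bar u\le\gamma$.*

*Proof.* Section III shows that an optimal control exists and that every optimal control is extremal. Sections IV-A and IV-B show that every extremal control has the listed form. ∎

### A. Reduction to a double integrator

Let $u$ be extremal and put $z=\sqrt\alpha-x$. Equations (1) and (3) give $\dot\phi=p-x+ux\phi$. Substituting $p=(\phi+\alpha)/x$ yields

$$
\dot\phi=\Big(ux+\frac1x\Big)\phi+\Big(1+\frac{\sqrt\alpha}{x}\Big)z. \tag{7}
$$

Since $\alpha\bar u=2a\sqrt\alpha+1$, equation (1) can be written as

$$
\dot z=\big(2a-u(x+\sqrt\alpha)\big)z+\alpha(u-\bar u). \tag{8}
$$

We remove the first term on the right of each equation by the integrating factors

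$$
\mu_t=\exp\Big(-\int_{t_0}^t\big(ux+\tfrac1x\big)\Big),\qquad
\nu_t=\exp\Big(-\int_{t_0}^t\big(2a-u(x+\sqrt\alpha)\big)\Big). \tag{9}
$$

The Lipschitz functions $\Phi=\mu\phi$ and $Z=\nu z$ then satisfy

$$
\boxed{\ \dot\Phi=kZ,\qquad \dot Z=\ell\,(u-\bar u)\ } \tag{10}
$$

where $k=(1+\sqrt\alpha/x)\mu/\nu$ and $\ell=\alpha\nu$ are continuous and positive. The function $\Phi$ has the same sign as $\phi$, so it determines $u$ through (4). Moreover, $\Phi_{t_1}<0$ because $\phi_{t_1}=-\alpha$.

### B. Switching behavior

*1) Cases A and C.* Here $u-\bar u$ has a fixed nonzero sign. By (10), $Z$ is strictly monotone, so $\dot\Phi$ vanishes at most once.

In Case C, $Z$ decreases, so $\Phi$ first strictly increases and then strictly decreases (either phase may be absent). Thus $\Phi$ has at most two zeros and its signs follow the pattern $(-,+,-)$. By (4), $u$ follows $(0,\gamma,0)$.

In Case A, $\Phi$ first strictly decreases and then strictly increases. Because $\Phi_{t_1}<0$, it is negative throughout the increasing phase. Thus it has at most one zero, its signs follow $(+,-)$, and $u$ follows $(\gamma,0)$.

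*2) Case B.* Since $0\le\bar u\le\gamma$, condition (4) gives $\Phi\,(u-\bar u)\ge0$. Hence

$$
\frac{d}{dt}(\Phi Z)=kZ^2+\ell\,\Phi\,(u-\bar u)\ge kZ^2. \tag{11}
$$

If $\Phi$ has no zero, it is negative throughout and $u=0$. Otherwise, let $t'\le t''$ be its first and last zeros. Integrating (11) from $t'$ to $t''$ shows that $Z=0$ on $(t',t'')$. By (10), $\Phi=0$ and $u=\bar u$ there. On $[t_0,t')$ the sign of $\Phi$ is constant, so $u$ is constantly $0$ or constantly $\gamma$. On $(t'',t_1]$ we have $\Phi<0$, so $u=0$.

In all three cases, the pieces meet at zeros of $\phi$. The right-continuous version of $u$, with $u_{t_1}=0$, therefore satisfies (4) at every time. This completes the proof of Theorem 1.

**Remark 1 (Switching times).** After the last discontinuity $t''$ we have $u=0$, so (3) gives $p_t=q_t:=\int_t^{t_1}e^{2a(\tau-t)}d\tau$. Hence

$$
x_{t''}\,q_{t''}=\alpha .
$$

If there is an earlier discontinuity $t'$, then also

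$$
x_{t'}\,x_{t''}=\alpha .
$$

In Case B, both factors equal $\sqrt\alpha$. In Case C, consider the Hamiltonian $x+p(2ax+1)-ux\phi$. It is constant on each piece, and it is continuous at each switch, where it equals $x+\alpha/x+2a\alpha$. So $x+\alpha/x$ has the same value at $t'$ and $t''$. Since $Z_{t'}>0>Z_{t''}$, the two states differ, and their product must be $\alpha$. Thus the two switching times satisfy two scalar equations; the corresponding system in [1, Subcase C-4] has seven.

## V. Sufficiency and uniqueness

Theorem 1 applies to every optimal control. We now show that there is only one, and that any candidate can be certified by checking (4).

**Theorem 2.** *Let $u$ be extremal with state $x$. For $\tilde u\in\mathcal U$ with state $\tilde x$, put $r=\tilde x/x$ and $D=(r-1)^2/r$. Then*

$$
J(\tilde u)-J(u)\ \ge\ \int\min\{x,\alpha/x\}\,D. \tag{12}
$$

*Consequently, there is exactly one extremal control, and it is the unique solution of (2).*

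*Proof.* Dividing (1) by $x$ gives $ux=2a+1/x-\dot x/x$. Using this for both controls, we obtain

$$
J(\tilde u)-J(u)=\int\Delta-\alpha\ln r_{t_1},\qquad
\Delta=x(r-1)-\frac\alpha x\Big(1-\frac1r\Big). \tag{13}
$$

Define

$$
W=\begin{cases}\phi\,(r-1)&\text{where }\phi\le0,\\ \phi\,(1-1/r)&\text{where }\phi>0.\end{cases}
$$

By Section IV-B, these two sets consist of at most three intervals in total. Both expressions vanish where the intervals meet, so $W$ is Lipschitz. Also, $W_{t_0}=0$ and $W_{t_1}=-\alpha(r_{t_1}-1)\le-\alpha\ln r_{t_1}$. Hence (13) gives

$$
J(\tilde u)-J(u)\ge\int(\Delta+\dot W).
$$

To evaluate the integrand, note that (7) and (1) give

$$
\dot\phi=\Big(ux+\frac1x\Big)\phi+\frac\alpha x-x,\qquad
\dot r=\frac{1-r}{x}+xr(u-\tilde ur),
$$

and that $D=(r-1)-(1-1/r)$. Where $\phi\le0$, we have $u\phi=0$, and

$$
\Delta+\dot W=\frac\alpha x D-\phi\,x\tilde u r^2\ \ge\ \frac\alpha x D .
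$$

Where $\phi>0$, we have $u=\gamma\ge\tilde u$, and

$$
\Delta+\dot W=xD+\phi\Big[x(u-\tilde u)+\frac1x\Big(1-\frac1r\Big)^2\Big]\ \ge\ xD .
$$

This proves (12), so every extremal control is optimal. If $\tilde u$ is also optimal, then (12) forces $\tilde x=x$, and (1) gives $\tilde u=u$. An extremal control exists by Section III. ∎

## VI. Future work

We have derived the structure of the optimal scalar gain from a pair of linear equations, and have shown that the minimum principle determines the optimal control uniquely. Two questions are left open.

1. For vector sources the switching function is matrix-valued, and the ordering arguments of Section IV-B do not apply directly. It would be useful to know whether (10) has a matrix counterpart.
2. Theorem 2 certifies global optimality in the scalar problem. A vector version of (12) might bear on the exactness of the semidefinite relaxation proposed in [1] for time-invariant gains, which we have not addressed.
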